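\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Lc}{L^{\infty}_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Hausdorff--Young inequality under type and cotype]{The optimal Hausdorff--Young inequality under type and cotype conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46B07; Secondary: 42B10, 46B09, 46B70, 46E40}
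\keywords{Fourier type, type and cotype, Hausdorff--Young inequality, Lorentz spaces, UMD spaces, paving}

\begin{document}

\begin{abstract}
In this paper we determine which Hausdorff--Young inequalities hold in all Banach spaces with type $p$ and cotype $q$. Such spaces are known to have Fourier type $s$ whenever $\frac1s>\frac12+\frac1p-\frac1q$. We show that this range cannot be enlarged unless $p=q=2$. We also describe all possible triples of type, cotype and Fourier type indices of spaces with nontrivial type, and we realize each triple by a UMD space. In particular, there are UMD spaces with type $4/3$ and cotype $4$ whose optimal Fourier type is arbitrarily close to $1$.

At the critical exponent we find all estimates that hold in the Lorentz scale. They rest on an inequality for sets of finite measure, which we derive from the paving theorem of Marcus, Spielman and Srivastava.
\end{abstract}

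\maketitle

\section{Introduction}

In this paper we study the Fourier transform $\F$ on functions with values in a Banach space $X$. Following Peetre \cite{Peetre}, one says that $X$ has \emph{Fourier type} $s\in[1,2]$ if $\F:L^{s}(\R^d;X)\to L^{s'}(\R^d;X)$ is bounded. This exponent enters results on interpolation \cite{Peetre}, on operator-valued Fourier multipliers \cite{GW} and on the stability of semigroups \cite{WW}. Type and cotype are usually easier to compute, and the question is how much Fourier type they guarantee.

Fourier type $s$ implies type $s$ and cotype $s'$. In the converse direction, type $2$ and cotype $2$ imply Fourier type $2$ by Kwapie\'n's theorem \cite{Kwapien}. Bourgain \cite{Bourgain82,Bourgain88} proved that nontrivial type implies nontrivial Fourier type, with an exponent that depends on the type \emph{constant}. In terms of exponents alone, the best known result is that type $p$ and cotype $q$ imply Fourier type $s$ if
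\begin{equation}\label{eq:known}
\frac1s>\frac12+\frac1p-\frac1q
\end{equation}
(see \cite[6.1.8.6]{Pietsch}, and \cite{CDS,DV} for applications). This is void for $\frac1p-\frac1q\geq\frac12$. Much more is true for Banach lattices \cite{GTK} and for the Schatten classes, where one gets every $s<\min(p,q')$. For $p<2<q$ there is a gap between the two ranges. As far as we know, it has remained open where the truth lies for general spaces, and even whether the Fourier type index is a function of the type and cotype indices. The survey \cite{GKKT} and the monograph \cite{HNVW1} contain further background.

We settle these questions (the relevant notions are recalled in Section \ref{sec:prelim}).

\begin{theorem}\label{thm:main}
Let $p,s\in(1,2]$ and $q\in[2,\infty)$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item every Banach space with type $p$ and cotype $q$ has Fourier type $s$;
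\item $\frac1s>\frac12+\frac1p-\frac1q$, or $p=q=2$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{subsec:critical}. The theorem shows that for $\frac1p-\frac1q\geq\frac12$ the exponent in Bourgain's theorem cannot be bounded away from $1$ in terms of $p$ and $q$. Moreover, everything between the two ranges above occurs, even among UMD spaces.

\begin{theorem}\label{thm:UMD}
Let $p,s\in(1,2]$ and $q\in[2,\infty)$ satisfy
\begin{equation}\label{eq:triples}
\max\Big(\frac1p,\frac1{q'}\Big)\leq\frac1s\leq\frac12+\frac1p-\frac1q .
\end{equation}
Then there is a separable UMD space with type $p$, cotype $q$ and Fourier type $s$, for which none of the three exponents can be improved.
\end{theorem}

Thus \eqref{eq:triples} is the only relation between the three indices (Corollary \ref{cor:indices}). Although the Hausdorff--Young inequality fails at the critical exponent, it has a substitute there, and we determine this substitute exactly.

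\begin{theorem}\label{thm:Lorentz}
Let $p\in(1,2]$ and $q\in[2,\infty)$ satisfy $\frac1p-\frac1q<\frac12$, and let $\frac1r=\frac12+\frac1p-\frac1q$. Set
\begin{equation}\label{eq:u0v0}
u_0:=\begin{cases}p&\text{if }q=2,\\ 1&\text{if }q>2,\end{cases}
\qquad
v_0:=\begin{cases}q&\text{if }p=2,\\ \infty&\text{if }p<2.\end{cases}
\end{equation}
Let $d\in\N$ and $u,v\in[1,\infty]$. Then $\F:L^{r,u}(\R^d;X)\to L^{r',v}(\R^d;X)$ is bounded for every Banach space $X$ with type $p$ and cotype $q$ if and only if $u\leq u_0$ and $v\geq v_0$.
\end{theorem}

For example, type $p<2$ and cotype $2$ imply the Hausdorff--Young inequality of weak type $(p,p')$, but not the strong one.

For the positive results we pass from $L^p$ to $L^q$ through a Gaussian norm. This was done for functions with Fourier support in a cube by Kalton, van Neerven, Veraar and Weis \cite[Lemma 2.1]{KvNVW} and by Rozendaal and Veraar \cite[Lemma 4.1 and Proposition 4.2]{RV}. We need arbitrary sets of finite measure, and we reach them with the paving theorem from \cite{MSS}. Splitting an operator according to its singular values, so as to combine type with cotype, is a known device (see \cite{PX} and \cite{dlS}).

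For the negative results we interpolate between two norms on $\C^N$, one built on the standard basis and the other on the Fourier basis. At the critical exponent the first norm comes from the spaces of Pisier and Xu \cite{PX}. For $q=2$ the failure at the critical exponent follows quickly from their theorem, and this special case may be known to experts.

Section \ref{sec:prelim} collects the results from the literature that we use. Section \ref{sec:positive} contains the estimates for the Fourier transform, first for matrices and then for functions. In Section \ref{sec:sharp} we construct the examples and finish the proofs of the three theorems.

\subsection{Notation and terminology}

All Banach spaces are complex, and $p'$ is the conjugate exponent of $p$. We write $|A|$ for the Lebesgue measure of $A$, and $\Lc(\R^d;X)$ for the bounded strongly measurable functions with compact support. We use the normalization
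\[
\F f(\xi)=\wh f(\xi)=\int_{\R^d}\ue^{-2\pi\ui\xi\cdot t}f(t)\,\ud t .
\]
Boundedness of $\F$ between two function spaces means that the corresponding inequality holds on $\Lc(\R^d;X)$. For a scalar matrix $M$, $\|M\|$ is its operator norm between Euclidean spaces. Matrices act on $X^n$ by $(Mx)_k=\sum_iM_{ki}x_i$.

Given $p\in(1,2]$ and $q\in[2,\infty)$, we write throughout
\begin{equation}\label{eq:ab}
a:=\frac1p-\frac12,\qquad b:=\frac12-\frac1q,\qquad \delta:=a+b=\frac1p-\frac1q .
\end{equation}
If $\delta<\frac12$, then $r\in(1,2]$ is given by $\frac1r=\frac12+\delta$.

\section{Preliminaries}\label{sec:prelim}

This section contains the background on Banach space geometry, Lorentz spaces and interpolation that is needed later.

\subsection{Type and cotype}

Let $(\gamma_i)_i$ be independent complex standard Gaussian variables. For $x\in X^n$ set
\[
\|x\|_{\gamma}:=\Big(\mathbb E\Big\|\sum_{i=1}^n\gamma_ix_i\Big\|^2\Big)^{1/2},\qquad
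\|x\|_p:=\Big(\sum_{i=1}^n\|x_i\|^p\Big)^{1/p}.
\]
The space $X$ has \emph{type} $p$, respectively \emph{cotype} $q$, if
\[
\|x\|_\gamma\leq\tau_{p,X}\|x\|_p,\qquad\text{respectively}\qquad \|x\|_q\leq c_{q,X}\|x\|_\gamma,
\]
for all $n$ and $x\in X^n$. Here $\tau_{p,X}$ and $c_{q,X}$ denote the least constants. Rademacher variables lead to the same classes of spaces. The ideal property of Gaussian sums states that
\begin{equation}\label{eq:ideal}
\|Mx\|_\gamma\leq\|M\|\,\|x\|_\gamma
\end{equation}
for every scalar $m\times n$ matrix $M$.

We use the following facts, for which we refer to \cite{HNVW1,HNVW2}.
\begin{enumerate}[(F1)]
\item Type passes to subspaces, quotients and smaller exponents, and cotype passes to larger exponents, without increase of the constants. One has $c_{q,X}\leq\tau_{q',X^*}$ and $c_{p',X^*}\leq\tau_{p,X}$. If $X$ has type greater than $1$ and cotype $q$, then $X^*$ has type $q'$, by Pisier's theorem \cite{Pisier82}.
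\item Fourier type does not depend on $d$. Fourier type $s$ implies type $s$, cotype $s'$, and Fourier type $t$ for $1\leq t\leq s$.
\item For $1<t<\infty$, the space $\ell^t$ is UMD and has Fourier type $\min(t,t')$. It has type $\min(t,2)$ and cotype $\max(t,2)$, and no better type or cotype.
\item If the spaces $X_N$ have type $p$, cotype $q$, Fourier type $s$ or the UMD property with constants independent of $N$, then their $\ell^2$-sum has the same property.
\end{enumerate}

\subsection{Lorentz spaces}

Let $1<r<\infty$ and $1\leq u\leq\infty$. The space $L^{r,u}(\R^d;X)$ consists of the strongly measurable $f$ for which
\[
\|f\|_{r,u}:=\big\|t\mapsto t^{1/r}f^*(t)\big\|_{L^u(\R_+,\ud t/t)}<\infty,
\]
where $f^*$ is the decreasing rearrangement of $\|f(\cdot)\|_X$. These spaces increase with $u$. We need the standard estimates
\begin{gather}
\|h\|_{r',\infty}\leq\sup_{0<|E|<\infty}|E|^{-1/r}\int_E\|h(\xi)\|\,\ud\xi,\label{eq:weak}\\
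\sum_{k\in\mathbb Z}2^k\big|\{2^k<\|f\|\leq2^{k+1}\}\big|^{1/r}\lesssim\|f\|_{r,1},\label{eq:levels}\\
\|h\|_{r',u'}\eqsim\sup\Big\{\Big|\int_{\R^d}\langle h,g\rangle\Big| : g\in\Lc(\R^d;X^*),\ \|g\|_{r,u}\leq1\Big\}.\label{eq:duality}
\end{gather}
They reduce to the scalar case in \cite[Chapter 4]{BS}, by taking norms and choosing almost norming functionals.

\subsection{Interpolation}\label{subsec:interpolation}

Let $X_0$ and $X_1$ be $\C^N$ with two norms. For $\eta\in(0,1)$ let $X_\eta:=[X_0,X_1]_\eta$ be the complex interpolation space. The next lemma is standard, and it holds trivially for $\eta\in\{0,1\}$.

\begin{lemma}\label{lem:interpolation}
Let $\eta\in[0,1]$.
\begin{enumerate}[$(1)$]
\item For each vector $z$ and each linear functional $y$ on $\C^N$,
\[
\|z\|_{X_\eta}\leq\|z\|_{X_0}^{1-\eta}\|z\|_{X_1}^{\eta},\qquad
\|y\|_{X_\eta^*}\leq\|y\|_{X_0^*}^{1-\eta}\|y\|_{X_1^*}^{\eta}.
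\]
\item Let $p_j\in(1,2]$ and $q_j\in[2,\infty)$, and suppose that $\tau_{p_j,X_j}\leq K$ and $\tau_{q_j',X_j^*}\leq K$ for $j=0,1$. Then $\tau_{p_\eta,X_\eta}\leq K$ and $c_{q_\eta,X_\eta}\leq K$, where $\frac1{p_\eta}=\frac{1-\eta}{p_0}+\frac\eta{p_1}$ and $\frac1{q_\eta}=\frac{1-\eta}{q_0}+\frac\eta{q_1}$.
\item The UMD constant of $X_\eta$ in $L^2$, and its Fourier type $s$ constant, do not exceed the larger of the corresponding constants of $X_0$ and $X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the basic inequality for the complex method. Complex interpolation commutes isometrically with Bochner spaces, and $X_\eta^*=[X_0^*,X_1^*]_\eta$ isometrically (see \cite{BL}). For (2), interpolate the map $x\mapsto\sum_i\gamma_ix_i$ from $\ell^{p_j}_n(X_j)$ to $L^2(\Omega;X_j)$. Do the same for the duals and use $c_{q_\eta,X_\eta}\leq\tau_{q_\eta',X_\eta^*}$. For (3), interpolate the martingale transforms and the Fourier transform.
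\end{proof}

Let $\mathrm{bv}$ be the space of sequences $(x_j)_{j\geq0}$ with finite norm $|x_0|+\sum_j|x_{j+1}-x_j|$. For $1<t<\infty$ consider the real interpolation space
\[
\W_t:=(\mathrm{bv},\ell^\infty)_{1/t',\,t}.
\]
Pisier and Xu showed that for $t\neq2$ it has the same type and cotype as $\ell^t$. We need the following case (see \cite{PX} and \cite[Chapter 12]{Pisier16}).

\begin{theorem}[Pisier--Xu]\label{thm:PX}
If $1<t<2$, then $\W_t$ has type $t$ and cotype $2$.
\end{theorem}

\subsection{Paving}

The following is \cite[Corollary 1.5]{MSS}.

\begin{theorem}[Marcus--Spielman--Srivastava]\label{thm:MSS}
Let $w_1,\dots,w_n$ be vectors in a finite-dimensional Hilbert space with $\sum_iw_iw_i^*=I$ and $\|w_i\|^2\leq\eps$ for all $i$. For each $k\in\N$ there is a partition $S_1,\dots,S_k$ of $\{1,\dots,n\}$ such that
\[
\Big\|\sum_{i\in S_j}w_iw_i^*\Big\|\leq\Big(\frac1{\sqrt k}+\sqrt\eps\Big)^2\qquad(1\leq j\leq k).
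\]
\end{theorem}

\section{The Fourier transform under type and cotype conditions}\label{sec:positive}

Here we prove the positive parts of Theorems \ref{thm:main} and \ref{thm:Lorentz}. In the whole section $X$ has type $p\in(1,2]$ and cotype $q\in[2,\infty)$, and $a,b,\delta$ are as in \eqref{eq:ab}.

\subsection{Matrices with short rows and columns}

We begin with projections that have a small diagonal. The standard basis vectors are denoted by $e_i$.

\begin{lemma}\label{lem:projection}
Let $\eps>0$, and let $P$ be an orthogonal projection on $\C^n$ with $\|Pe_i\|^2\leq\eps$ for all $i$. Then, for all $x\in X^n$,
\[
\|Px\|_\gamma\leq4\tau_{p,X}\,\eps^{a}\|x\|_p
\qquad\text{and}\qquad
\|Px\|_q\leq4c_{q,X}\,\eps^{b}\|x\|_\gamma .
\]
\end{lemma}

\begin{proof}
For $\eps\geq1$ both estimates follow from \eqref{eq:ideal}, because $a,b\geq0$. So let $\eps<1$, and set $k:=\lceil1/\eps\rceil\leq2/\eps$. Apply Theorem \ref{thm:MSS} to the vectors $Pe_i$ in the range of $P$, and let $D_j$ be the coordinate projection onto $S_j$. Since $PD_jP=\sum_{i\in S_j}(Pe_i)(Pe_i)^*$, we obtain
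\[
\|PD_j\|=\|D_jP\|=\|PD_jP\|^{1/2}\leq2\sqrt\eps .
\]
By \eqref{eq:ideal}, the type of $X$ and H\"older's inequality,
\[
\|Px\|_\gamma\leq\sum_{j=1}^k\|(PD_j)D_jx\|_\gamma
\leq2\sqrt\eps\,\tau_{p,X}\sum_{j=1}^k\|D_jx\|_p
\leq2\sqrt\eps\,k^{1/p'}\tau_{p,X}\|x\|_p .
\]
This is the first estimate, as $\frac12-\frac1{p'}=a$. By the cotype of $X$ and \eqref{eq:ideal},
\[
\|Px\|_q^q=\sum_{j=1}^k\|D_jPx\|_q^q\leq k\big(2\sqrt\eps\,c_{q,X}\|x\|_\gamma\big)^q,
\]
which gives the second.
\end{proof}

\begin{proposition}\label{prop:matrix}
Suppose that $\delta<\frac12$, and let $\alpha,\beta>0$. Let $T=(t_{ki})$ be an $m\times n$ matrix with $\|T\|\leq1$ such that $\sum_k|t_{ki}|^2\leq\alpha$ for all $i$ and $\sum_i|t_{ki}|^2\leq\beta$ for all $k$. Then
\[
\|Tx\|_q\leq C_\delta\,\tau_{p,X}c_{q,X}\,\alpha^{a}\beta^{b}\|x\|_p\qquad(x\in X^n),
\]
where $C_\delta:=32/(1-2^{2\delta-1})$.
\end{proposition}

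\begin{proof}
For $j\geq0$ let $P_j$ and $Q_j$ be the spectral projections of $T^*T$ and $TT^*$ for the interval $(4^{-j-1},4^{-j}]$. Set $T_j:=TP_j$. The singular value decomposition gives
\[
T=\sum_{j\geq0}Q_jT_jP_j,\qquad\|T_j\|\leq2^{-j},
\]
with finitely many nonzero terms. Since $P_j\leq4^{j+1}T^*T$ and $Q_j\leq4^{j+1}TT^*$, we have
\[
\|P_je_i\|^2\leq4^{j+1}\alpha\qquad\text{and}\qquad\|Q_je_k\|^2\leq4^{j+1}\beta .
\]
Apply Lemma \ref{lem:projection} to $Q_j$, then \eqref{eq:ideal} to $T_j$, and then Lemma \ref{lem:projection} to $P_j$. This yields
\begin{align*}
\|Q_jT_jP_jx\|_q&\leq4c_{q,X}(4^{j+1}\beta)^{b}\,2^{-j}\|P_jx\|_\gamma\\
&\leq16\cdot4^{\delta}\,2^{-j(1-2\delta)}\tau_{p,X}c_{q,X}\,\alpha^a\beta^b\|x\|_p .
\end{align*}
It remains to sum over $j$.
\end{proof}

\subsection{Sets of finite measure}

All positive results in this paper follow from the next inequality.

\begin{theorem}\label{thm:local}
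Suppose that $\delta<\frac12$, and let $A,E\subseteq\R^d$ have finite positive measure. If $f\in L^p(\R^d;X)$ vanishes outside $A$, then
\begin{equation}\label{eq:local}
\|\wh f\|_{L^q(E;X)}\leq C_\delta\,\tau_{p,X}c_{q,X}\,|E|^{\frac1p-\frac12}|A|^{\frac12-\frac1q}\,\|f\|_{L^p(\R^d;X)} .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to estimate $\int_E\langle\wh f,g\rangle$ for $g\in L^{q'}(E;X^*)$. This expression is continuous in $f\in L^1(A;X)$ and $g\in L^1(E;X^*)$. As Lebesgue measure is nonatomic, we may assume by density that
\[
f=\sum_{i=1}^n\ind_{A_i}x_i\qquad\text{and}\qquad g=\sum_{k=1}^m\ind_{E_k}x_k^*,
\]
where the $A_i$ partition $A$ into sets of measure $h:=|A|/n$, and the $E_k$ partition $E$ into sets of measure $l:=|E|/m$. Set
\[
t_{ki}:=(hl)^{-1/2}\int_{E_k}\F\ind_{A_i}(\xi)\,\ud\xi .
\]
The systems $(h^{-1/2}\ind_{A_i})_i$ and $(l^{-1/2}\ind_{E_k})_k$ are orthonormal, so $T=(t_{ki})$ has norm at most $1$ by Plancherel's theorem. Also $|t_{ki}|^2\leq hl$. Hence Proposition \ref{prop:matrix} applies with $\alpha=h|E|$ and $\beta=l|A|$, and
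\begin{align*}
\Big|\int_E\langle\wh f,g\rangle\Big|
&=(hl)^{1/2}\Big|\sum_{k=1}^m\langle(Tx)_k,x_k^*\rangle\Big|\\
&\leq C_\delta\,\tau_{p,X}c_{q,X}\,|E|^a|A|^b\;h^{\frac12+a}\|x\|_p\;l^{\frac12+b}\|x^*\|_{q'} .
\end{align*}
Finally, $h^{\frac12+a}\|x\|_p=\|f\|_{L^p}$ and $l^{\frac12+b}\|x^*\|_{q'}=\|g\|_{L^{q'}}$.
\end{proof}

\begin{corollary}\label{cor:positive}
Suppose that $\delta<\frac12$, and let $u_0,v_0$ be as in \eqref{eq:u0v0}. Then
\[
\F:L^{r,u_0}(\R^d;X)\to L^{r',v_0}(\R^d;X)
\]
is bounded. Moreover, $X$ has Fourier type $s$ for all $s\in(1,r)$.
\end{corollary}

\begin{proof}
Write $K:=C_\delta\tau_{p,X}c_{q,X}$, and note that $a+\frac1{q'}=b+\frac1p=\frac1r$. Let $f\in\Lc(\R^d;X)$.

If $p=q=2$, then $a=b=0$, and \eqref{eq:local} says that $\F$ is bounded on $L^2(\R^d;X)$.

If $p<2=q$, then $b=0$ and $r=p$. H\"older's inequality and \eqref{eq:local} give $\int_E\|\wh f\|\leq K|E|^{1/p}\|f\|_{L^p}$. By \eqref{eq:weak}, $\F$ maps $L^p$ to $L^{p',\infty}$.

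If $q>2$, write $f=\sum_kf_k$, where $f_k:=\ind_{A_k}f$ and $A_k:=\{2^k<\|f\|\leq2^{k+1}\}$. By \eqref{eq:local} and \eqref{eq:levels},
\[
\|\wh f\|_{L^q(E;X)}\leq K|E|^a\sum_k|A_k|^b\,2^{k+1}|A_k|^{1/p}\lesssim K|E|^a\|f\|_{r,1}.
\]
For $p=2$ we have $a=0$ and $r'=q$, so $\F$ maps $L^{r,1}$ to $L^{q}=L^{r',q}$. For $p<2$ we obtain $\int_E\|\wh f\|\lesssim K|E|^{1/r}\|f\|_{r,1}$, so $\F$ maps $L^{r,1}$ to $L^{r',\infty}$ by \eqref{eq:weak}.

In each case $\F$ maps $L^{r,1}$ to $L^{r',\infty}$, and it always maps $L^1$ to $L^\infty$. By the Marcinkiewicz interpolation theorem it maps $L^s$ to $L^{s',s}\subseteq L^{s'}$ for $1<s<r$.
\end{proof}

The last assertion of the corollary is the known result \eqref{eq:known}.

\begin{remark}
The proofs use only that $\F$ is a contraction on $L^2$ whose kernel is bounded by $1$. They apply to every such operator between $\sigma$-finite measure spaces; atoms are removed by taking the product with $[0,1]$. In particular, the estimates hold for uniformly bounded orthonormal systems.
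\end{remark}

\section{Sharpness}\label{sec:sharp}

We now construct the examples. All of them are obtained by evaluating a single function in different norms on $\C^N$.

\subsection{A test function}

Let $N\geq16$ be a multiple of $8$, and let $\omega:=\ue^{2\pi\ui/N}$. In this section the standard basis of $\C^N$ is indexed as $e_0,\dots,e_{N-1}$. Define the functionals
\[
y_k(z):=\sum_{j=0}^{N-1}\omega^{kj}z_j\qquad(1\leq k\leq N),
\]
which form a basis of the dual, and the function
\[
f_N:=\sum_{j=0}^{N-1}\ind_{[j/N,(j+1)/N)}\,e_j:\R\to\C^N .
\]

\begin{lemma}\label{lem:test}
Let $X$ be $\C^N$ with any norm. If $1\leq k\leq N/8$ and $|\xi-k|\leq\frac18$, then
\[
\|\wh{f_N}(\xi)\|_X\geq\frac1{2\|y_k\|_{X^*}} .
\]
\end{lemma}

\begin{proof}
We have $y_k(\wh{f_N}(\xi))=\int_0^1\ue^{-2\pi\ui\phi(t)}\,\ud t$, where
\[
\phi(t):=(\xi-k)t+\frac kN\big(Nt-\lfloor Nt\rfloor\big).
\]
On $[0,1)$ each of the two terms takes its values in an interval of length $\frac18$. So the integrand stays in an arc of length $\pi/2$, and the integral has modulus at least $\cos(\pi/4)\geq\frac12$.
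\end{proof}

\subsection{UMD spaces with prescribed indices}

\begin{proof}[Proof of Theorem \ref{thm:UMD}]
If $p=q=2$, then $s=2$ and we take $\ell^2$. So assume that $\delta>0$. Set $\sigma:=\frac1s-\frac12$ and $\eta:=b/\delta\in[0,1]$. By \eqref{eq:triples}, $\sigma\leq\delta$.

Let $A_N$ and $B_N$ be $\C^N$ with the norms
\[
\|z\|_{A_N}:=\Big(\sum_{j=0}^{N-1}|z_j|^s\Big)^{1/s},\qquad
\|z\|_{B_N}:=\Big(\frac1N\sum_{k=1}^N|y_k(z)|^{s'}\Big)^{1/s'} .
\]
They are isometric to $\ell^s_N$ and $\ell^{s'}_N$. In both spaces every $e_j$ has norm $1$, and in both duals every $y_k$ has norm $N^{1/s'}$. Let $X_N:=[A_N,B_N]_\eta$. By Lemma \ref{lem:interpolation}(1),
\begin{equation}\label{eq:XN}
\|e_j\|_{X_N}\leq1\qquad\text{and}\qquad\|y_k\|_{X_N^*}\leq N^{1/s'} .
\end{equation}

By (F3), Lemma \ref{lem:interpolation}(2) applies with $(p_0,q_0)=(s,2)$, $(p_1,q_1)=(2,s')$ and a constant independent of $N$. The resulting exponents satisfy
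\[
\frac1{p_\eta}-\frac12=(1-\eta)\sigma\leq a\qquad\text{and}\qquad\frac12-\frac1{q_\eta}=\eta\sigma\leq b .
\]
Hence the $X_N$ have type $p$ and cotype $q$ with uniform constants. By Lemma \ref{lem:interpolation}(3) they also have Fourier type $s$ and the UMD property with uniform constants. Set
\[
X:=\ell^p\oplus\ell^q\oplus\Big(\bigoplus_NX_N\Big)_{\ell^2}.
\]
Since $s\leq\min(p,q')$, it follows from (F3) and (F4) that $X$ is a separable UMD space with type $p$, cotype $q$ and Fourier type $s$. The first two summands rule out any better type or cotype.

Let $s<t\leq2$, and regard $f_N$ as a function with values in $X_N\subseteq X$. Then $\|f_N\|_{L^t(\R;X)}\leq1$. By Lemma \ref{lem:test} and \eqref{eq:XN}, $\|\wh{f_N}\|_X\geq\frac12N^{-1/s'}$ on a set of measure $N/32$. Therefore
\[
\|\wh{f_N}\|_{L^{t'}(\R;X)}\geq\tfrac12(N/32)^{1/t'}N^{-1/s'}\to\infty\qquad(N\to\infty),
\]
and $X$ does not have Fourier type $t$.
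\end{proof}

For a Banach space $X$ let $p_X$ and $s_X$ be the suprema of its type and Fourier type exponents, and let $q_X$ be the infimum of its cotype exponents.

\begin{corollary}\label{cor:indices}
A triple $(p,q,s)$ equals $(p_X,q_X,s_X)$ for some Banach space $X$ with nontrivial type if and only if $p,s\in(1,2]$, $q\in[2,\infty)$ and \eqref{eq:triples} holds. In that case $X$ can be chosen to be UMD.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:UMD}. Conversely, let $X$ have nontrivial type. Then $s_X>1$ by Bourgain's theorem \cite{Bourgain88}. By (F2), $q_X<\infty$ and the first inequality in \eqref{eq:triples} holds. The second inequality is trivial if $\frac1{p_X}-\frac1{q_X}\geq\frac12$. Otherwise it follows from Corollary \ref{cor:positive}, applied with type and cotype exponents tending to $p_X$ and $q_X$.
\end{proof}

\subsection{The critical exponent}\label{subsec:critical}

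At the critical exponent a single frequency scale is not enough, so we need norms for which $f_N$ is extremal at all scales at once. For $2\leq t<\infty$ let $Z_N(t)$ be $\C^N$ with the norm
\[
\|z\|_{Z_N(t)}:=\Big(\sum_{k=1}^N\frac{|y_k(z)|^t}{k}\Big)^{1/t}.
\]
This space is isometric to $\ell^t_N$, and
\begin{equation}\label{eq:Z}
\|e_j\|_{Z_N(t)}\leq(1+\log N)^{1/t},\qquad\|y_k\|_{Z_N(t)^*}=k^{1/t}.
\end{equation}
For $t<2$ there is an analogous norm without the logarithm.

\begin{lemma}\label{lem:W}
Let $1<t<2$. There are a constant $K$ and, for each $N$, a norm on $\C^N$ such that the resulting space $W_N(t)$ satisfies $\tau_{t,W_N(t)}\leq K$, $\tau_{2,W_N(t)^*}\leq K$ and
\begin{equation}\label{eq:W}
\|e_j\|_{W_N(t)}\leq K,\qquad\|y_k\|_{W_N(t)^*}\leq Kk^{1/t'}
\end{equation}
for all $j$ and $k$.
\end{lemma}

\begin{proof}
For $z\in\C^N$ let $Sz$ be the sequence of partial sums, $(Sz)_n:=\sum_{j<\min(n,N)}z_j$ for $n\geq0$. The map $S$ is injective, so $\|z\|_{W_N(t)}:=\|Sz\|_{\W_t}$ is a norm. Then $W_N(t)$ is isometric to a subspace of $\W_t$, and its dual is isometric to a quotient of $\W_t^*$. The bounds for the type constants follow from Theorem \ref{thm:PX} and (F1).

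The sequence $Se_j$ has norm $1$ in $\mathrm{bv}$ and in $\ell^\infty$, which gives the first estimate in \eqref{eq:W}. For the second, note that $y_k=\lambda_k\circ S$, where
\begin{align*}
\lambda_k(x)&:=\sum_{j=0}^{N-1}\omega^{kj}(x_{j+1}-x_j)\\
&\phantom{:}=\omega^{k(N-1)}x_N-x_0+\sum_{j=1}^{N-1}\big(\omega^{k(j-1)}-\omega^{kj}\big)x_j .
\end{align*}
By the first expression, $\lambda_k$ has norm at most $1$ on $\mathrm{bv}$. By the second and the bound $|\omega^k-1|\leq2\pi k/N$, it has norm at most $2+2\pi k\leq9k$ on $\ell^\infty$. By interpolation its norm on $\W_t$ is at most a constant times $k^{1/t'}$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $p\in(1,2]$ and $q\in[2,\infty)$ satisfy $\delta<\frac12$. Let $d\in\N$ and $1\leq v<v_0$. Then there are a Banach space $X$ with type $p$ and cotype $q$, and nonzero $g_N\in\Lc(\R^d;X)$ supported in $[0,1]^d$, such that
\[
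\|\wh{g_N}\|_{r',v}/\|g_N\|_{L^\infty(\R^d;X)}\to\infty\qquad(N\to\infty).
\]
\end{proposition}

\begin{proof}
We first find a number $\kappa<\frac1v$ and spaces $X_N$ on $\C^N$ that have type $p$ and cotype $q$ and satisfy
\begin{equation}\label{eq:goal}
\|e_j\|_{X_N}\lesssim(\log N)^{\kappa},\qquad\|y_k\|_{X_N^*}\lesssim k^{1/r'},
\end{equation}
with all constants independent of $N$, $j$ and $k$.

If $p=2$, then $r'=q=v_0$. By \eqref{eq:Z} we can take $X_N:=Z_N(q)$ and $\kappa:=\frac1q$.

Now let $p<2$, so that $a>0$. For large $q_1>2$ define $\eta$ and $p_0$ by
\begin{equation}\label{eq:parameters}
\eta\Big(\frac12-\frac1{q_1}\Big)=b\qquad\text{and}\qquad(1-\eta)\Big(\frac1{p_0}-\frac12\Big)=a .
\end{equation}
As $q_1\to\infty$, we have $\eta\to2b<1$ and $\frac1{p_0}-\frac12\to\frac a{1-2b}$. The last number lies in $(0,\frac12)$, because $a+b<\frac12$. So we can fix $q_1$ such that
\[
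0\leq\eta<1,\qquad1<p_0<2\qquad\text{and}\qquad\kappa:=\frac\eta{q_1}<\frac1v .
\]
Set $X_N:=[W_N(p_0),Z_N(q_1)]_\eta$. Apply Lemma \ref{lem:interpolation}(2) with the pairs $(p_0,2)$ and $(2,q_1)$, which is allowed by Lemma \ref{lem:W} and (F3). By \eqref{eq:parameters}, $X_N$ has type $p$ and cotype $q$ with uniform constants. Moreover,
\[
\frac{1-\eta}{p_0'}+\frac\eta{q_1}=\Big(\frac{1-\eta}2-a\Big)+\Big(\frac\eta2-b\Big)=\frac12-\delta=\frac1{r'} .
\]
Hence \eqref{eq:goal} follows from \eqref{eq:Z}, \eqref{eq:W} and Lemma \ref{lem:interpolation}(1).

In both cases let $X$ be the $\ell^2$-sum of the $X_N$. It has type $p$ and cotype $q$ by (F4). Regard $f_N$ as a function with values in $X_N\subseteq X$, and set $g_N:=f_N\otimes\ind_{[0,1]^{d-1}}$. Then $\|g_N\|_{L^\infty}\lesssim(\log N)^\kappa$.

We have $|\F\ind_{[0,1]}|\geq2/\pi$ on $[-\frac12,\frac12]$. So Lemma \ref{lem:test} and \eqref{eq:goal} show that $\|\wh{g_N}\|_X\gtrsim k^{-1/r'}$ on
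\[
[k-\tfrac18,k+\tfrac18]\times[-\tfrac12,\tfrac12]^{d-1}\qquad(1\leq k\leq N/8).
\]
These sets are disjoint and have measure $\frac14$. Thus $(\wh{g_N})^*(t)\gtrsim k^{-1/r'}$ for $t<k/4$, and
\[
\|\wh{g_N}\|_{r',v}^v\gtrsim\sum_{k=2}^{N/8}k^{-v/r'}\int_{(k-1)/4}^{k/4}t^{v/r'}\,\frac{\ud t}t\gtrsim\sum_{k=2}^{N/8}\frac1k\gtrsim\log N .
\]
The quotient in the statement is therefore at least a constant times $(\log N)^{\frac1v-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lorentz}]
Sufficiency follows from Corollary \ref{cor:positive} and the inclusions between Lorentz spaces.

Conversely, suppose that $\F:L^{r,u}\to L^{r',v}$ is bounded for every space with type $p$ and cotype $q$. A function $g$ supported in $[0,1]^d$ satisfies $\|g\|_{r,u}\lesssim\|g\|_{L^\infty}$. Hence $v\geq v_0$ by Proposition \ref{prop:critical}.

For the condition on $u$, let $Y$ be any space with type $q'$ and cotype $p'$. By (F1), $Y^*$ has type $p$ and cotype $q$. For $f\in\Lc(\R^d;Y)$ and $g\in\Lc(\R^d;Y^*)$, Fubini's theorem and H\"older's inequality for Lorentz spaces give
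\[
\Big|\int\langle\wh f,g\rangle\Big|=\Big|\int\langle f,\wh g\,\rangle\Big|\lesssim\|f\|_{r,v'}\|\wh g\|_{r',v}\lesssim\|f\|_{r,v'}\|g\|_{r,u}.
\]
By \eqref{eq:duality}, $\F:L^{r,v'}(\R^d;Y)\to L^{r',u'}(\R^d;Y)$ is bounded. The pair $(q',p')$ has the same $\delta$ and the same $r$ as $(p,q)$. Applying Proposition \ref{prop:critical} to this pair, we find that $u'\geq p'$ if $q=2$, and that $u'=\infty$ if $q>2$. In other words, $u\leq u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (2) holds, then $\delta<\frac12$, and either $s<r$ or $p=q=2$. In both cases (1) follows from Corollary \ref{cor:positive}.

Now suppose that (1) holds. If $\delta\geq\frac12$, then \eqref{eq:triples} holds for every exponent $s_0\in(1,\min(p,q',s))$ in place of $s$. Theorem \ref{thm:UMD} then gives a space with type $p$ and cotype $q$ that fails Fourier type $s$, a contradiction. So $\delta<\frac12$.

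If $s<r$, then (2) holds. If $s\geq r$, then by (F2) every space with type $p$ and cotype $q$ has Fourier type $r$. Theorem \ref{thm:Lorentz} with $u=r$ and $v=r'$ gives $u_0\geq r>1$ and $v_0\leq r'<\infty$. By \eqref{eq:u0v0} this means that $p=q=2$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:UMD}, the range \eqref{eq:known} is optimal for UMD spaces, except possibly for its endpoint. The examples at the endpoint rely on the nonreflexive spaces $\W_t$. We do not know whether a UMD space with type $p$ and cotype $q$, where $0<\frac1p-\frac1q<\frac12$, must have Fourier type $r$.
\end{remark}

\end{document}
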